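\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ap}{\mathrm{ap}}

\begin{document}

\title{Low $T$ Overlaps of Weakly Decorrelated Spin Glass Replicas
Converge to Their Ground State Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising spin glass with Gaussian couplings in any dimension
$d\ge2$. Two replicas are kept at zero total overlap by giving their
couplings a correlation $\rho<1$, as close to one as we wish. We prove that
the link overlap and all block overlaps after a quench have an infinite time
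limit. As $T\to0$ this limit tends to the value given by periodic and
antiperiodic ground states. For the link overlap the thermal correction is
$O(T^{3/2})$, uniformly in the volume. For identical couplings we prove that
the local equilibrium overlaps approach those of the ground states on all
sizes $L\ll T^{-3/d}$, and we bound the dynamical overlaps from below.
\end{abstract}

\section{Introduction}

There are two cheap ways into the spin glass phase. One can compute exact
ground states of small samples, or one can follow the slow relaxation of a
very large sample at $T>0$. It is not obvious that the two give the same
answers.

Marinari, Parisi and Ruiz-Lorenzo \cite{MPR} found numerical evidence that
they do. They quenched two replicas of the $3D$ model to temperatures
$T\ge0.3$ and extrapolated the link overlap and a block overlap to infinite
time. The results were compatible with those obtained by comparing periodic
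and antiperiodic ground states \cite{MP}. Their explanation was that both
procedures explore the sector of zero total overlap.

The evidence has since improved. Chilin et al.\ \cite{CHILIN} reach $T=0.2$
and $L=18$, and extrapolate the equilibrium link overlap of that sector to
$0.8085(18)[212]$. They identify the exchange of the limits $T\to0$ and
$L\to\infty$ as a basic hypothesis of ground state studies. We know of no
proof of this exchange in the zero overlap sector, nor of the agreement with
the dynamics. Even the uniqueness of the long time limit is listed as unsolved
in \cite{READ}.

Here we prove the statement of \cite{MPR}, with one change in the setting. We
enforce zero total overlap by an arbitrarily weak decorrelation of the
couplings of the two replicas. The infinite time limit then exists, the limits
$T\to0$ and $L\to\infty$ commute, and dynamics and ground states give the same
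local overlaps. For the link overlap we bound the error in temperature, size
and time. No picture of the spin glass phase is assumed.

A second part of the work concerns identical couplings. Scaling arguments
\cite{ABM,KK} suggest that a temperature $T$ acts on the ground state like a
bond noise of variance $T^3$. We prove that the thermal part of the free
energy has a variance of exactly this order per site, and we deduce that local
ground state results are valid for $L\ll T^{-3/d}$. The full claim of
\cite{MPR} for identical couplings remains open. Section~\ref{SS-SAME} says
how far we get.

\section{Model, Dynamics and Observables}

The lattice is $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L\ge4$.
It has $V=L^d$ sites and a set $E$ of $dV$ bonds. We write
$\sigma_A=\prod_{i\in A}\sigma_i$ and regard a bond as a set of two sites. The
Hamiltonian is
\[
\cH_J(\sigma)=-\sum_{e\in E}J_e\sigma_e ,
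\]
with independent standard Gaussian couplings. The symbols $\E$, $\Var$ and
$\sd$ (standard deviation) refer to the disorder. We put $\beta=1/T$ and
\[
\Phi_T(J)=T\log\sum_\sigma e^{-\beta\cH_J(\sigma)},\qquad
\Phi_0(J)=-\min_\sigma\cH_J(\sigma).
\]
We write $S$ for the Shannon entropy and $\KL$ for the relative entropy.
Constants $K,K_1,K_2$ depend only on $d$.

A \emph{protocol} $\nu$ assigns to each $J$ a probability distribution $\nu_J$
on spin configurations. We require it to be covariant under translations and
under the gauge transformations $\sigma_i\to\eta_i\sigma_i$,
$J_{ij}\to\eta_iJ_{ij}\eta_j$. Three protocols matter here.
\begin{itemize}
\item The Gibbs measure $\mu_T$. At $T=0$ it is uniform on the pair of ground
states.
\item The antiperiodic Gibbs measure $\mu_T^{\ap}$, obtained by reversing the
couplings across one plane. We choose the position of the plane at random,
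which amounts to averaging the overlaps over the lattice.
\item The quench $\nu_{t,T}$. This is the law at time $t$ of the continuous
time Metropolis dynamics, started from a uniformly random configuration. Spin
$i$ flips at rate $c_i=\min(1,e^{-\beta\Delta_i\cH})$, where $\Delta_i\cH$ is
the energy change.
\end{itemize}

The excess free energy density of a protocol is
\[
\delta_T(\nu)=V^{-1}\,\E\big[\Phi_T+\nu_J(\cH_J)-TS(\nu_J)\big]\ge0 .
\]
It vanishes for $\mu_T$. Since reversing a plane preserves the law of $J$, and
since $\Phi_0\le\Phi_T$ and $S\le V\log2$, we have
\begin{equation}\label{E-EXCESS}
\delta_T(\mu_T^{\ap})\le 2/L,\qquad
\delta_0(\nu)\le\delta_T(\nu)+T\log2 .
\end{equation}

We now define the overlaps. Let $J'=\rho J+\sqrt{1-\rho^2}\,G$, where $G$ is
an independent copy of $J$. Draw $\sigma$ from $\nu_J$ and, independently,
$\tau$ from $\nu'_{J'}$, and set $q_i=\sigma_i\tau_i$. With
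$m_A^\nu(J)=\nu_J(\sigma_A)$ and $P_\rho f(J)=\E[f(J')\mid J]$, the mean of
$\prod_{i\in A}q_i$ is
\[
Q_A(\nu,\nu';\rho)=\E\big[m_A^\nu\,P_\rho m_A^{\nu'}\big].
\]

The first observable is the link overlap, or correlation function at distance
one,
\[
C(\nu,\nu';\rho)=|E|^{-1}\sum_{e\in E}Q_e(\nu,\nu';\rho).
\]
The second is the overlap $q_{\cal B}=|{\cal B}|^{-1}\sum_{i\in\cal B}q_i$ of
a block. Its law is determined by the $Q_A$ with $A\subset\cal B$. For
instance,
\[
\Pr(|q_{\cal B}|=1)=2^{1-|{\cal B}|}\sum_{A\subset{\cal B},\ |A|\text{ even}}Q_A .
\]
In this notation \cite{MPR} compares the pair $(\nu_{t,T},\nu_{t,T})$ with the
pair $(\mu_0,\mu_0^{\ap})$ at $\rho=1$.

The role of $\rho<1$ is explained by an argument of Chatterjee \cite{CHA}. Let
$h_\alpha$ be the orthonormal products of Hermite polynomials in the
couplings, indexed by $\alpha=(\alpha_e)$, and let
$\hat f(\alpha)=\E[fh_\alpha]$. Then $P_\rho h_\alpha=\rho^{|\alpha|}h_\alpha$,
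where $|\alpha|=\sum_e\alpha_e$. Let $\partial\alpha$ be the set of sites $i$
for which $\sum_{e\ni i}\alpha_e$ is odd. Gauge covariance gives
$\hat m_A^\nu(\alpha)=0$ unless $\partial\alpha=A$. For $A=\{i,j\}$ the bonds
of $\alpha$ must therefore join $i$ to $j$, so that
$|Q_{\{i,j\}}|\le\rho^{\operatorname{dist}(i,j)}$. For every $\rho<1$ and
every pair of protocols, the total overlap thus tends to zero as $L\to\infty$.

\section{Analytical Results}

We first state the three results. Throughout,
\[
\kappa=\frac{\pi^2}{12\sqrt{2\pi}}=0.328\ldots,\qquad
\omega=(1-\rho^2)^{-1/2}.
\]

\begin{theorem}[link overlap]\label{T-LINK}
Let $0\le\rho<1$. For every $T\ge0$ the limit
$C_\infty(T,\rho)=\lim_{L\to\infty}C(\mu_T,\mu_T;\rho)$ exists, and
\begin{align}
|C(\mu_T,\mu_T^{\ap};\rho)-C_\infty(T,\rho)|&\le4\omega L^{-1/2},\label{E-L}\\
|C_\infty(T,\rho)-C_\infty(0,\rho)|&\le2\omega\sqrt{\kappa/d}\;T^{3/2}.\label{E-T}
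\end{align}
For $0<T\le1$ and $t\ge2$,
\begin{equation}\label{E-TIME}
|C(\nu_{t,T},\nu_{t,T};\rho)-C_\infty(T,\rho)|
\le K\omega\Big[(T\log t)^{-\frac1{d-1}}+L^{-1}\Big]^{\frac1{d+2}} .
\end{equation}
\end{theorem}

\begin{theorem}[block overlaps]\label{T-BLOCK}
Let $0\le\rho<1$ and $T\ge0$, and let $A\subset\mathbb Z^d$ be finite. There
is a number $Q_A^\infty(T,\rho)$ with the following property. If $\nu_n$ and
$\nu_n'$ are protocols on tori of side $L_n\to\infty$, with
$\delta_T(\nu_n)\to0$ and $\delta_T(\nu'_n)\to0$, then
$Q_A(\nu_n,\nu_n';\rho)\to Q_A^\infty(T,\rho)$. Moreover,
\begin{equation}\label{E-MAIN}
\lim_{T\to0}\ \lim_{t,L\to\infty}Q_A(\nu_{t,T},\nu_{t,T};\rho)
=\lim_{L\to\infty}Q_A(\mu_0,\mu_0^{\ap};\rho)=Q_A^\infty(0,\rho).
\end{equation}
The quench also gives this value in any joint limit $T\to0$,
$T\log t\to\infty$, $L\to\infty$.
\end{theorem}

\begin{theorem}[identical couplings]\label{T-SAME}
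For all $T>0$ and $L$,
\begin{equation}\label{E-VAR}
\Var(\Phi_T-\Phi_0)\le\kappa T^3V .
\end{equation}
For $T\le1/K$ this variance is also at least $T^3V/K$. Let $\sigma^0$ be the
ground state and $p_T=\E\,\mu_T(\sigma_e\ne\sigma^0_e)$. Then
\begin{equation}\label{E-P}
p_T\le0.45\,T+0.29\,T^{3/2}L^{d/2}.
\end{equation}
\end{theorem}

The proofs start from a known convexity property. It was used for mean field
models in \cite{AL,BM} and for the present model in large dimension in
\cite{MMP,ALMP}. Consider any finite graph with couplings $r_eJ_e$, where the
$r_e$ are fixed numbers. Draw $\sigma$ from the Gibbs measure at $T>0$ and set
$x_e=J_e\sigma_e$. The partition function $Z$ is gauge invariant, so $x$ has a
law $\pi$ with density proportional to $e^{-U}$, where
\begin{equation}\label{E-U}
U(x)=\tfrac12|x|^2+\log Z(x)-\beta\sum_er_ex_e .
\end{equation}
Since $\log Z$ is convex, $\nabla^2U\ge I$. We use three standard consequences
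of this bound \cite{BL,BGL,OV}:
\begin{align}
\Var_\pi f&\le\pi\big(\nabla f\cdot(\nabla^2U)^{-1}\nabla f\big),\label{E-BL}\\
\log\pi\big(e^{v\cdot(x-\pi(x))}\big)&\le|v|^2/2,\label{E-SUB}\\
W_2(\pi',\pi)^2&\le2\KL(\pi'\|\pi).\label{E-TAL}
\end{align}
Here $f$ is smooth, $v$ is any vector, $\pi'$ is any probability measure, and
$W_2$ is the quadratic Wasserstein distance.

The next two subsections control the effects of temperature and of finite
time. We then treat the correlation function and the block overlaps, and we
end with the case $\rho=1$.

\subsection{Entropy Fluctuations}\label{SS-ENTROPY}

Let $S_T(J)$ be the entropy of the Gibbs measure, so that
$\partial_T\Phi_T=S_T$. The key fact is that the sample to sample variance of
the entropy is at most the mean heat capacity.

\begin{lemma}\label{L-ENTROPY}
On any connected graph with $V$ sites,
\[
\Var S_T\le T\,\frac{d}{dT}\E S_T,\qquad
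\log2\le\E S_T\le\log2+2\kappa TV .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the thermal covariance matrix of the variables $\sigma_e$. In
\eqref{E-U} with $r_e=1$ we have $\nabla^2U=I+\beta^2\Gamma$. Differentiating
$S_T=\log Z-\beta\sum_ex_e\langle\sigma_e\rangle$ gives
$\nabla S_T=-\beta^2\Gamma x$. The entropy is gauge invariant, so its law
under $\pi$ equals its law under the Gaussian disorder. The same holds for
$x\cdot\Gamma x$, which is the thermal variance of the energy. By
\eqref{E-BL},
\[
\Var S_T\le\pi\Big(x\cdot\frac{\beta^4\Gamma^2}{I+\beta^2\Gamma}\,x\Big)
\le\pi\big(\beta^2\,x\cdot\Gamma x\big)=T\,\frac d{dT}\E S_T .
\]

The bound $S_T\ge\log2$ follows from spin reversal. The upper bound is the
familiar count of two level systems \cite{AHV}. A configuration is determined
by one spin and by the $\sigma_e$ on a spanning tree. Hence $S_T$ is at most
$\log2$ plus the sum of the entropies of these $V-1$ variables. As a function
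of one coupling,
\begin{equation}\label{E-ONE}
\Phi_T=a_T+T\log2\cosh\beta(J_e-b_T),\qquad
\langle\sigma_e\rangle=\tanh\beta(J_e-b_T),
\end{equation}
where $a_T$ and $b_T$ do not depend on $J_e$. The entropy of $\sigma_e$ is
$s(\beta(J_e-b_T))$, with $s(y)=\log2\cosh y-y\tanh y$. We have
$\int_{\mathbb R}s=\pi^2/6$, and the density of $J_e$ is at most
$(2\pi)^{-1/2}$. Each bond therefore contributes at most $2\kappa T$ on
average.
\end{proof}

Set $X=\Phi_T-\Phi_0=\int_0^TS_u\,du$. Lemma~\ref{L-ENTROPY} gives
\begin{equation}\label{E-MEAN}
\E X\le T\log2+\kappa T^2V .
\end{equation}
By the Minkowski and Cauchy--Schwarz inequalities, it also gives
\[
\sd X\le\int_0^T\Big(u\,\frac d{du}\E S_u\Big)^{1/2}du
\le\Big(\frac{T^2}2\,(\E S_T-\log2)\Big)^{1/2}\le(\kappa T^3V)^{1/2}.
\]
This proves \eqref{E-VAR}.

Let us check that the order $T^3V$ is exact. Fix a site $i$ and consider the
shell formed by the $3^d-1$ sites around it. The shell is connected, since
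$d\ge2$. Let $F_i$ be the set of bonds that touch the shell, and put
$M=|F_i|+1$. With a probability depending only on $d$, the couplings on a
fixed spanning tree of the shell lie in $[M,M+1]$ and the other couplings of
$F_i$ lie in $[-1,1]$.

On this event, if the shell is not aligned, then setting its spins to $+1$
lowers the energy by at least $2$. Such configurations carry a fraction
$O(e^{-2\beta})$ of $Z$. When the shell is aligned, spin $i$ feels the field
$\pm y$, with $y=\sum_{e\ni i}J_e$. Therefore
\[
X=T\log(1+e^{-2\beta|y|})+X'+O(Te^{-2\beta}),
\]
where $X'$ does not depend on the couplings at $i$. The first term is at least
$T/K$ with probability at least $T/K$, and it is at most $Te^{-2\beta}$ with
probability at least $1/K$. Hence $\Var\E[X\mid J_{F_i}]\ge T^3/K$ for small
$T$. There are $\lfloor L/4\rfloor^d$ sites with disjoint sets $F_i$. Their
centered conditional expectations are orthogonal projections of $X$ on
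orthogonal subspaces, so $\Var X\ge T^3V/K$.

\subsection{Relaxation after the Quench}

We need to know that the quench reaches the equilibrium free energy density.
The following estimate combines Holley's free energy method \cite{HOLLEY} with
the usual canonical path bound \cite{MARTINELLI}.

\begin{lemma}\label{L-QUENCH}
For $0<T\le1$ and $t\ge2$,
\[
\delta_T(\nu_{t,T})\le K\big[(T\log t)^{-1/(d-1)}+L^{-1}\big].
\]
\end{lemma}

\begin{proof}
Fix $J$ and write $\mu=\mu_T$. Let $f$ be the density of $\nu=\nu_{s,T}$ with
respect to $\mu$, and put $R(s)=\KL(\nu\|\mu)$. Then
$V\delta_T(\nu_{t,T})=T\,\E R(t)$. For a set of sites $B$ define
\[
\mathcal E_B(g)=\tfrac12\sum_{i\in B}\mu\big[c_i\,(g(\sigma^i)-g(\sigma))^2\big],
\]
where $\sigma^i$ is $\sigma$ with spin $i$ reversed. Reversibility gives
$-R'(s)\ge4\mathcal E_\Lambda(\sqrt f)$. Also $TR(0)\le\sum_e|J_e|$, so
$\delta_T\le d$ at all times.

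For $1\le\ell\le L/2$, divide $\Lambda$ into boxes $B$ with sides in
$[\ell,2\ell)$. The set $D$ of bonds between different boxes has
$|D|\le dV/\ell$. Let $R_B$ be the $\nu$-average of the relative entropy
between the conditional laws of the spins in $B$, given the other spins, under
$\nu$ and under $\mu$. We claim that
\begin{equation}\label{E-CHAIN}
TR\le T\sum_BR_B+6\sum_{e\in D}|J_e| .
\end{equation}
Indeed, $TR=\Phi_T+\nu(\cH)-TS(\nu)$. The quantity $TR_B$ is the same
expression for the box in the field of the outside spins, with the conditional
entropy in place of $S(\nu)$. By the chain rule these conditional entropies
add up to at most $S(\nu)$. Deleting $D$ changes the other terms by at most
$2\sum_D|J_e|$ on the left and $4\sum_D|J_e|$ on the right, and makes them
equal. This gives \eqref{E-CHAIN}.

Order the sites of $B$ lexicographically. For $i\in B$, add up $|J_e|$ over
the bonds that contain $i$ or join an earlier site of $B$ to a later one. Let
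$w_B$ be the maximum of this sum over $i$. Each sum has at most
$K\ell^{d-1}$ terms. For any outside spins, the conditional Gibbs measure
$\mu_B$ has all its weights at least $e^{-\xi}$, with $\xi=|B|(1+2\beta w_B)$.
In particular $R_B\le\xi$.

Join two configurations $\sigma,\sigma'$ of $B$ by flipping the differing
spins in order. Suppose that the path flips spin $i$ from the configuration
$\zeta$. Let $\zeta'$ agree with $\sigma$ before $i$ and with $\sigma'$ from
$i$ on. Then $(\zeta,\zeta',i)$ determines $(\sigma,\sigma')$, and
\[
\mu_B(\sigma)\mu_B(\sigma')\le e^{4\beta w_B}\mu_B(\zeta)\mu_B(\zeta'),
\qquad c_i\ge e^{-2\beta w_B}.
\]
The paths have length at most $|B|$, so the Poincar\'e constant of the box is
at most $|B|e^{6\beta w_B}$.

Any probability density $g$ with respect to $\mu_B$ satisfies $g\le e^\xi$,
and therefore
\[
\mu_B(g\log g)\le(2+\xi)\,\mu_B\big((\sqrt g-1)^2\big)
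\le2(2+\xi)\Var_{\mu_B}\!\sqrt g .
\]
The first inequality holds because $2y^2\log y-y^2+1$ vanishes with its
derivative at $y=1$ and has second derivative $4+4\log y$. Consequently, if
$w_B\le K_1\ell^{d-1}$, then
\[
R_B\le e^{K_2\beta\ell^{d-1}}\mathcal E_B(\sqrt f).
\]
For the other boxes we use $TR_B\le|B|(1+2w_B)$. If $K_1$ is large, Chernoff's
bound shows that they contribute at most $Ke^{-\ell}$ per site on average.

We now average \eqref{E-CHAIN} over $s\in[0,t]$. Since $R$ is decreasing and
$\int_0^t\mathcal E_\Lambda(\sqrt f)\,ds\le R(0)/4$, we obtain
\[
\delta_T(\nu_{t,T})\le K\big(t^{-1}e^{K_2\beta\ell^{d-1}}+\ell^{-1}\big).
\]
Take the largest $\ell\le L/2$ with $2K_2\ell^{d-1}\le T\log t$. The first
term is then at most $t^{-1/2}\le K/\ell$. If there is no such $\ell$, the
claim follows from $\delta_T\le d$.
\end{proof}

\subsection{Correlation Functions}

Here we prove Theorem~\ref{T-LINK}. For functions of $J$ indexed by bonds we
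use
\[
(f,g)=|E|^{-1}\sum_e\E f_eg_e,\qquad\|f\|_p^p=|E|^{-1}\sum_e\E|f_e|^p .
\]
Thus $C(\nu,\nu';\rho)=(m^\nu,P_\rho m^{\nu'})$. Since $P_\rho$ is
self-adjoint, functions bounded by one satisfy
\begin{equation}\label{E-DIFF}
|(f,P_\rho f')-(g,P_\rho g')|\le\|P_\rho(f-g)\|_1+\|P_\rho(f'-g')\|_1 .
\end{equation}

We start with the temperature dependence. We have
$m^{\mu_T}-m^{\mu_0}=\nabla X$, and
$k\rho^{2(k-1)}\le\sum_{j<k}\rho^{2j}\le\omega^2$ for every $k\ge1$. Hence
\[
\sum_e\E(P_\rho\partial_eX)^2
=\sum_{\alpha\ne0}|\alpha|\rho^{2(|\alpha|-1)}\hat X(\alpha)^2\le\omega^2\Var X .
\]
By \eqref{E-VAR}, for every $L$,
\begin{equation}\label{E-SMOOTH}
\|P_\rho(m^{\mu_T}-m^{\mu_0})\|_2\le\omega\sqrt{\kappa/d}\;T^{3/2}.
\end{equation}
Together with \eqref{E-DIFF}, this gives \eqref{E-T} once the limit
$C_\infty$ is known to exist.

To control size and time we compare a protocol with a system cut into pieces.
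Let $D$ be a set of bonds whose removal leaves components with at most $b$
bonds each. Let $\Phi_T^D$ be $\Phi_T$ with the couplings of $D$ set to zero,
and put $m^D=\nabla\Phi_T^D$.

\begin{lemma}\label{L-CUT}
For any protocol $\nu$, any $T\ge0$ and any $\epsilon>0$,
\[
\|P_\rho(m^\nu-m^D)\|_1\le\frac{\delta_T(\nu)}{d\epsilon}
+\omega\sqrt{|D|/|E|}+\omega\epsilon\sqrt b .
\]
\end{lemma}

\begin{proof}
We first show that $Y=\Phi_T-\Phi_T^D$ has small fluctuations. For $T>0$,
multiply the couplings of $D$ by $r\in[0,1]$ and denote the Gibbs average by
$\langle\cdot\rangle_r$. Then
$Y=\int_0^1\langle\sum_{e\in D}J_e\sigma_e\rangle_r\,dr$. Applying Jensen's
inequality, and then \eqref{E-SUB} for each $r$, we find
\begin{equation}\label{E-Y}
\log\E e^{\lambda(Y-\E Y)}\le\lambda^2|D|/2\qquad(\lambda\in\mathbb R).
\end{equation}
The case $T=0$ follows by taking the limit.

Let $v_e$ be the sign of $P_\rho(m_e^\nu-m_e^D)$ evaluated at $J'$. The
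quantity to be bounded is $|E|^{-1}\E[v\cdot(m^\nu-m^D)(J)]$. Use $\nu_J$ as a
trial state for the couplings $J+\epsilon v$. The Gibbs variational principle
gives
\begin{equation}\label{E-TRIAL}
\epsilon\,\E[v\cdot m^\nu(J)]\le V\delta_T(\nu)
+\E\big[\Phi_T(J+\epsilon v)-\Phi_T(J)\big].
\end{equation}
We split $\Phi_T=Y+\Phi_T^D$ and treat the two parts in turn.

Given $J'$, the vector $v$ is fixed and $J$ is Gaussian with covariance
$\omega^{-2}I$. The relative entropy of the law of $J+\epsilon v$ with respect
to that of $J$ is thus at most $\omega^2\epsilon^2|E|/2$. By \eqref{E-Y} and
the variational formula for relative entropy,
\[
\E[Y(J+\epsilon v)-Y(J)]\le\omega\epsilon\sqrt{|D||E|}.
\]

For the second part, convexity gives
\[
\Phi_T^D(J+\epsilon v)-\Phi_T^D(J)\le\epsilon\,v\cdot m^D(J+\epsilon v).
\]
Each $m_e^D$ is bounded by one and depends on at most $b$ couplings. By
Pinsker's inequality, the shift changes its conditional mean given $J'$ by at
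most $\omega\epsilon\sqrt b$. Hence
\[
\E[\Phi_T^D(J+\epsilon v)-\Phi_T^D(J)]
\le\epsilon\,\E[v\cdot m^D(J)]+\omega\epsilon^2\sqrt b\,|E| .
\]
Insert both bounds in \eqref{E-TRIAL} and divide by $\epsilon|E|$.
\end{proof}

For $\nu=\mu_T$ we may let $\epsilon\to0$, which gives
\begin{equation}\label{E-CUT}
\|P_\rho(m^{\mu_T}-m^D)\|_1\le\omega\sqrt{|D|/|E|}.
\end{equation}
Let $C_\ell^{\rm free}$ be $\sum_eQ_e/(d\ell^d)$ for two Gibbs replicas in a
cube of side $\ell$ with free boundaries. Pack $\lfloor L/\ell\rfloor^d$ such
cubes into $\Lambda$, and let $D$ consist of all bonds not inside one of them.
Then
\begin{equation}\label{E-PACK}
|D|/|E|\le1/\ell+d\ell/L .
\end{equation}
By \eqref{E-DIFF} and \eqref{E-CUT}, every limit point of
$C(\mu_T,\mu_T;\rho)$ as $L\to\infty$ lies within $2\omega\ell^{-1/2}$ of
$C_\ell^{\rm free}$. Since $\ell$ is arbitrary, $C_\infty$ exists, and
$|C_\infty-C_\ell^{\rm free}|\le2\omega\ell^{-1/2}$.

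Next, open the torus into a single cube by cutting $d$ planes, one of which is
the antiperiodic plane. Now $|D|/|E|=1/L$. Reversing the couplings of that
plane preserves the law of $J$, commutes with $P_\rho$ and leaves $m^D$
unchanged. So \eqref{E-CUT} holds for the antiperiodic measure as well. Both
$C(\mu_T,\mu_T;\rho)$ and $C(\mu_T,\mu_T^{\ap};\rho)$ are therefore within
$2\omega L^{-1/2}$ of $C_L^{\rm free}$, and within $4\omega L^{-1/2}$ of
$C_\infty$. This proves \eqref{E-L}.

Finally, let $\delta\ge1/L$ be the upper bound of Lemma~\ref{L-QUENCH}. We may
assume $\delta\le1$. Cut $\Lambda$ into boxes with sides in $[\ell,2\ell)$,
where
\[
\ell=\min\big(\lfloor L/2\rfloor,\lceil\delta^{-2/(d+2)}\rceil\big),
\]
and take $\epsilon=\ell^{-(d+1)/2}$. Lemma~\ref{L-CUT} and \eqref{E-CUT} give
\[
\|P_\rho(m^{\nu_{t,T}}-m^{\mu_T})\|_1\le K\omega\,\delta^{1/(d+2)} .
\]
Equation \eqref{E-TIME} follows from \eqref{E-DIFF} and the finite size bound
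just proved. This completes the proof of Theorem~\ref{T-LINK}.

\subsection{Block Overlaps}

For a general set $A$, the function $m_A$ is not a derivative of the free
energy, and we need another argument. Identify each torus with a cube around
the origin of $\mathbb Z^d$, and read its couplings from one fixed independent
family on $\mathbb Z^d$. All the functions $m_A^\nu$ then belong to the same
space $L^2$, whose norm we denote by $\|\cdot\|$.

Let $\nu_n$ and $\nu_n'$ be two sequences with $\delta_T\to0$. They may live
on different tori, both with diverging sides. Put
$g_n=m_A^{\nu_n}-m_A^{\nu_n'}$. Our goal is to show that
\begin{equation}\label{E-GOAL}
\|P_\rho g_n\|\to0\qquad\text{for every }\rho<1 .
\end{equation}
For a cube $B$, let $\cF_B$ be the $\sigma$-field generated by the couplings
that are not inside $B$. We write $\cF_R$ when $B=[-R,R]^d$.

\medskip\noindent\emph{Step 1: the excess in a cube.}
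Let $B$ have side $\ell$, and let $\cH^B$ and $\Phi_u^B$ refer to $B$ with
free boundaries. For $\nu=\nu_n$ and $u\ge0$ define
\[
\Delta_u=\E\big[\Phi_u^B+\nu_J(\cH^B)-uS(\nu_J|_B)\big]\ge0 .
\]
This number is the same for all translates of $B$. Use the packing of
\eqref{E-PACK}, and treat each leftover site as a cell of its own, whose
excess is also nonnegative. Entropy is subadditive, and deleting $D$ changes
each of $\Phi_T$ and $\cH$ by at most $\sum_D|J_e|$. Hence
\[
\lfloor L/\ell\rfloor^d\Delta_T\le V\delta_T(\nu)+2|D| ,
\]
and so $\limsup_n\Delta_T\le2d|B|/\ell$.

If $T>0$ we choose $u=T$. If $T=0$ we choose $u=\ell^{-1/2}$, and
\eqref{E-MEAN} gives $\Delta_u\le\Delta_0+u\log2+\kappa u^2|B|$. In both cases
\begin{equation}\label{E-LOCAL}
\limsup_n\Delta_u/u\le\epsilon_\ell|B|,\qquad
\epsilon_\ell\to0\ \text{ as }\ell\to\infty .
\end{equation}

\medskip\noindent\emph{Step 2: conditioning on distant couplings.}
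We claim that for each fixed $\alpha$,
\begin{equation}\label{E-FAR}
\lim_{R\to\infty}\limsup_n\big\|\E[g_nh_\alpha\mid\cF_R]\big\|=0 .
\end{equation}
If $\partial\alpha\ne A$, take a site that belongs to exactly one of these two
sets. A gauge transformation at that site shows that the conditional
expectation vanishes for large $R$. We may thus assume $\partial\alpha=A$. In
this case $\sigma_Ah_\alpha(J)=h_\alpha(x)$, with $x_e=J_e\sigma_e$.

Let $\pi$ be the law \eqref{E-U} for the free cube $B$ at temperature $u$. Let
$\pi'$ be the conditional law of $(x_e)_{e\subset B}$ given $\cF_B$, when
$\sigma$ is drawn from $\nu_J$. Given $\cF_B$, the couplings inside $B$ are
still standard Gaussians. The law of these couplings and of the spins in $B$
has therefore a mean relative entropy $\Delta_u/u$ with respect to the same
law in the free cube. Relative entropy decreases under the map to $x$, so
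\eqref{E-TAL} gives
\[
\E\,W_2(\pi',\pi)^2\le2\Delta_u/u .
\]

Let $z$ run over the translations that put $\alpha+z$ inside $B$. For large
$\ell$ there are at least $|B|/2$ of them. Couple $\pi'$ and $\pi$ optimally.
Under both laws each $|x_e|$ is the modulus of a standard Gaussian, and
$h_\alpha$ is a fixed polynomial. The mean value theorem and the
Cauchy--Schwarz inequality then give
\[
\sum_z\E\big|\pi'(h_{\alpha+z})-\pi(h_{\alpha+z})\big|
\le K_\alpha\big(|B|\,\Delta_u/u\big)^{1/2},
\]
where $K_\alpha$ depends only on $\alpha$.

By translation covariance, the term indexed by $z$ equals
\[
\E\big|\E[m_A^\nu h_\alpha\mid\cF_{B-z}]-\pi(h_{\alpha+z})\big| .
\]
Take $R$ so large that all the cubes $B-z$ lie in $[-R,R]^d$. Replacing
$\cF_{B-z}$ by the smaller $\sigma$-field $\cF_R$ can only decrease each term.
Averaging over $z$ and using \eqref{E-LOCAL}, we obtain
\[
\limsup_n\E\big|\E[m_A^{\nu_n}h_\alpha\mid\cF_R]-\bar h\big|
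\le2K_\alpha\sqrt{\epsilon_\ell}.
\]
Here $\bar h$ is the average over $z$ of $\pi(h_{\alpha+z})$, and it does not
depend on the protocol. The same bound holds for $\nu_n'$. Subtracting and
letting $\ell\to\infty$ gives \eqref{E-FAR} in $L^1$. It also holds in $L^2$,
because $|\E[g_nh_\alpha\mid\cF_R]|\le2$ once $\alpha$ lies inside
$[-R,R]^d$.

\medskip\noindent\emph{Step 3: a low degree term must miss some length scale.}
Fix $k$ and $\epsilon>0$. Let $\mathcal I(R)$ be the finite set of indices of
degree at most $k$ supported inside $[-R,R]^d$. By \eqref{E-FAR} we can
choose, one after the other, radii $R_0<R_1<\dots<R_{k+1}$ such that
\begin{equation}\label{E-SHELL}
\limsup_n\sum_{\alpha\in\mathcal I(R_{j-1})}
\big\|\E[g_nh_\alpha\mid\cF_{R_j}]\big\|^2\le\frac\epsilon{k+1},
\qquad1\le j\le k+1 .
\end{equation}
By Parseval's identity, the term indexed by $\alpha$ equals
$\sum_{\alpha'}\hat g_n(\alpha+\alpha')^2$, where $\alpha'$ runs over the
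indices with no bond inside $[-R_j,R_j]^d$.

An index of degree at most $k$ involves at most $k$ bonds. It therefore misses
at least one of the $k+1$ shells between consecutive cubes, and it is counted
in the corresponding sum \eqref{E-SHELL}. Thus
$\limsup_n\sum_{|\alpha|\le k}\hat g_n(\alpha)^2\le\epsilon$. Since
$\|g_n\|\le2$,
\[
\limsup_n\|P_\rho g_n\|^2\le\epsilon+4\rho^{2k}.
\]
Letting $\epsilon\to0$ and $k\to\infty$ proves \eqref{E-GOAL}.

\medskip
We can now conclude. Applied to two subsequences, \eqref{E-GOAL} shows that
$P_\rho m_A^{\nu_n}$ is a Cauchy sequence. It also shows that the limit does
not depend on the protocols. In particular all Hermite coefficients converge,
so $m_A^{\nu_n}$ converges weakly to a function $m_A^{(T)}$ that depends only
on $A$ and $T$. Writing $P_\rho=P_{\sqrt\rho}^2$, we find
\begin{equation}\label{E-LIMIT}
Q_A(\nu_n,\nu_n';\rho)\longrightarrow
Q_A^\infty(T,\rho)=\sum_\alpha\rho^{|\alpha|}\,\hat m_A^{(T)}(\alpha)^2 .
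\end{equation}

By Lemma~\ref{L-QUENCH} this applies to the quench at fixed $T\le1$ as
$t,L\to\infty$. By \eqref{E-EXCESS} it applies at $T=0$ to $\mu_0$ and
$\mu_0^{\ap}$, and to the quench in the joint limit of
Theorem~\ref{T-BLOCK}.

It remains to let $T\to0$ in $Q_A^\infty$. Given $T_n\to0$, choose $L_n\ge n$
so large that $Q_A(\mu_{T_n},\mu_{T_n};\rho)$ is within $1/n$ of
$Q_A^\infty(T_n,\rho)$. Since $\delta_0(\mu_{T_n})\le T_n\log2$,
\eqref{E-LIMIT} at $T=0$ gives $Q_A^\infty(T_n,\rho)\to Q_A^\infty(0,\rho)$.
This proves \eqref{E-MAIN} and Theorem~\ref{T-BLOCK}.

\subsection{Identical Couplings}\label{SS-SAME}

We first prove \eqref{E-P}. Fix all couplings except $J_e$, and use the
subscript $e$ for averages over $J_e$. By \eqref{E-ONE},
\[
X=\text{const}+g+r,\qquad g=|J_e-b_T|-|J_e-b_0|,\qquad0\le r\le T\log2 .
\]
Since $\sigma_e^0=\sgn(J_e-b_0)$,
\[
|\langle\sigma_e\rangle-\sigma_e^0|\le\big(1-\tanh\beta|J_e-b_T|\big)+|g'(J_e)| .
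\]
The first term has mean at most $2T\log2/\sqrt{2\pi}$. The function $g$ is
monotone, so Gaussian integration by parts gives
\[
\E_e|g'|=|\E_e[J_eg]|\le\sd_eg\le\sd_eX+\tfrac12T\log2 .
\]
Averaging over the other couplings,
\[
2p_T=\E|\langle\sigma_e\rangle-\sigma_e^0|
\le\Big(\frac2{\sqrt{2\pi}}+\frac12\Big)T\log2+\sd X .
\]
With \eqref{E-VAR} this gives \eqref{E-P}, and Theorem~\ref{T-SAME} is proved.

The same bound holds with antiperiodic boundaries. At $\rho=1$ the mixed
periodic--antiperiodic link overlap therefore differs from its ground state
value by at most $4p_T$. For a $2\times2\times2$ block, which has a spanning
tree of seven bonds, $\Pr(|q_{\cal B}|=1)$ differs by at most $14p_T$. In
three dimensions both differences tend to zero when $TL\to0$.

It is useful to compare with the scaling estimate of \cite{ABM,KK}. There an
interface of area $\ell^{d_s}$ costs an energy $\ell^\theta$ and carries an
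entropy of order $(T\ell^{d_s})^{1/2}$. The ground state then loses its
relevance at $\ell\sim T^{-3/(d_s-2\theta)}$. Our length $T^{-3/d}$ is this
value for space filling excitations of finite energy, $d_s=d$ and $\theta=0$.

We turn to the dynamics. By \eqref{E-LIMIT}, $Q_A^\infty(0,\rho)$ increases as
$\rho\to1$ to $Q_A^*=\|m_A^{(0)}\|^2$. We write $C^*$ for this limit when $A$
is a bond.

\begin{corollary}
Let $\nu_n$ and $\nu_n'$ have $\delta_0\to0$, on tori of side $L_n\to\infty$.
For example, they may be ground states, or quenches with $T\to0$ and
$T\log t\to\infty$. With identical couplings:
\begin{enumerate}
\item[(a)] $\lim_n\lim_k\E[m_A^{\nu_n}m_A^{\nu_k'}]=Q_A^*$;
\item[(b)] $\liminf_nQ_A(\nu_n,\nu_n;1)\ge Q_A^*$;
\item[(c)] if $C^*=1$, then $C(\nu_n,\nu_n';1)\to1$ and
$\Pr(|q_{\cal B}|=1)\to1$ for every block.
\end{enumerate}
\end{corollary}

\begin{proof}
Both sequences converge weakly to $m_A^{(0)}$. This gives (a), and (b) is the
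weak lower semicontinuity of the norm. If $\|m_e^{(0)}\|=1$, weak convergence
and $\|m_e^{\nu_n}\|\le1$ imply strong convergence. Hence $Q_e\to1$ for every
bond, and a union bound over the bonds of a cube containing the block gives
(c).
\end{proof}

By (a), dynamics and ground states agree at $\rho=1$ if the limit is taken for
one replica after the other. By (c), they also agree in the simultaneous limit
of \cite{MPR} when $C^*=1$. By (b), if the value near $0.8$ found in
\cite{MPR} is the true limit, then it is an upper bound for $C^*$. In that
case an arbitrarily weak bond noise changes a fixed positive fraction of the
bonds of a large ground state.

\section{Conclusions}

When the zero overlap sector is selected by any correlation $\rho<1$ between
the couplings, the extrapolation proposed in \cite{MPR} is exact. The quench
and the ground states have the same link overlap and the same block overlaps.
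So does any other protocol that reaches the ground state energy density. In
three dimensions the infinite time link overlap satisfies
\[
|C_\infty(T,\rho)-C_\infty(0,\rho)|\le\frac{0.67\,T^{3/2}}{\sqrt{1-\rho^2}},
\]
so it approaches $T=0$ with zero slope. The bounds of Theorem~\ref{T-LINK}
allow $\rho$ to tend to one together with the other limits. Ground states give
$C^*$ as soon as $1-\rho\gg1/L$, and the infinite time dynamics gives $C^*$ as
soon as $1-\rho\gg T^3$.

Three questions remain. We do not compute $C^*$, and so we do not decide
between replica symmetry breaking and the droplet picture. If $C^*<1$, we have
not shown that the simultaneous limit at exactly $\rho=1$ equals $C^*$.
Finally, our rate in time is logarithmic, far slower than the power law fitted
in \cite{MPR}, and for block overlaps at $\rho<1$ we prove convergence without
a rate.

\end{document}
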